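\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Seesaw-Invariant Universal Texture of Quark and Lepton Mass Matrices\\ with Five Free Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measured values of $\theta_{13}$ and $|V_{ub}/V_{cb}|$ exclude the universal Z$_3$ texture of Koide, Nishiura, Matsuda, Kikuchi and Fukuyama. We determine all real symmetric three-parameter textures that have the same Z$_3$ structure and keep their form under the seesaw mechanism. Each is specified by two directions in the 2--3 plane, and both failures come from taking these directions orthogonal. A non-orthogonal choice, with one maximal phase common to quarks and leptons, leaves five continuous parameters besides the charged-fermion masses. The original model and the recent universal two-zero texture in SO(10) have seven. At the electroweak scale the new texture reproduces the four CKM parameters and the six oscillation parameters within $2\sigma$ of the global fits used here. It requires normal ordering and gives $m_1\simeq2.9$~meV, $\delta_\ell\simeq240^\circ$ and $m_{\beta\beta}\simeq1.2$~meV.
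\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Neutrino oscillation experiments, most recently JUNO \cite{JUNO}, have fixed $\theta_{12}$, $\theta_{13}$ and both mass splittings at the percent level \cite{global}. The idea that all quark and lepton mass matrices share one form can therefore be tested severely. Koide {\it et al.} \cite{KNMKF} proposed such a form, based on a Z$_3$ symmetry and a $2\leftrightarrow3$ permutation. Besides the charged-fermion masses it has seven parameters, namely four phases and three neutrino masses. It predicts $|U_{e3}|^2\simeq0.0024$ and $|V_{ub}/V_{cb}|=\sqrt{m_u/m_c}\simeq0.044$. The present values are $0.0221\pm0.0006$ \cite{global} and $0.088\pm0.002$ \cite{AHS}.

Variants of the model were studied in Ref.~\cite{variants}. It is known that $|V_{ub}/V_{cb}|$ can be raised by a (1,3) entry \cite{RRRV}, or by 2--3 entries of comparable size in a two-zero texture \cite{fourzero}. The two-zero texture is seesaw invariant \cite{seesawinv} and has been applied to all fermions \cite{MN}, with eleven parameters in the above counting. The most economical universal texture that we know to fit current data is its SO(10) version, analysed by Chen, Jiang and Zhou \cite{CJZ}, which has seven parameters for nine observables. A common (1,1) zero combined with fixed flavour directions was used in Ref.~\cite{UTZ}. That model has fewer parameters at leading order, but it is compared with broad high-scale ranges and uses higher-order operators to improve the CKM matrix.

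In this paper we reduce the number of parameters to five. The mass matrices are
\begin{equation}
M_f=P_f^\dagger\widehat M_fP_f^\dagger ,\qquad
\widehat M_f=a_f\,(xy^T+yx^T)+b_f\,yy^T+c_f\,zz^T
\qquad(f=u,d,e,\nu),
\label{texture}
\end{equation}
where $a_f>0$, $b_f$ and $c_f$ are real, and
\begin{equation}
x=(1,0,0)^T,\qquad y=(0,\cos\alpha,\sin\alpha)^T,\qquad z=(0,\cos\beta,\sin\beta)^T
\label{xyz}
\end{equation}
are the same in every sector. We will prove that this form of $\widehat M_f$ is the only three-parameter one allowed by Z$_3$ and seesaw invariance. The texture of Ref.~\cite{KNMKF} is the case $\alpha=\pi/4$, $\beta=3\pi/4$. Our model is defined by
\begin{equation}
\alpha=\frac{\pi}{8},\quad \beta=\frac{\pi}{3},\quad
P_d=P_\nu={\bf 1},\quad
P_u={\rm diag}(i,1,e^{i\phi_q}),\quad P_e={\rm diag}(i,1,e^{i\phi_\ell}).
\label{model}
\end{equation}
The maximal phase of the first generation is borrowed from earlier quark models \cite{maximal}. The free parameters are $\phi_q$, $\phi_\ell$ and the three neutrino masses. Like the permutation symmetry of Ref.~\cite{KNMKF}, Eq.~(\ref{model}) is an ansatz chosen in view of the data.

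The texture can be diagonalized exactly. We drop the index $f$ and put
\begin{equation}
n=(0,-\sin\alpha,\cos\alpha)^T,\qquad t=\cot(\beta-\alpha),\qquad D=\frac{c}{1+t^2}.
\end{equation}
The choice (\ref{model}) has $t=1.303225$, whereas Ref.~\cite{KNMKF} has $t=0$. In the orthonormal basis $(x,y,n)$,
\begin{equation}
\widehat M=\begin{pmatrix}0&a&0\\ a&b+t^2D&tD\\ 0&tD&D\end{pmatrix}.
\label{tridiag}
\end{equation}
This matrix has trace $b+c$ and determinant $-a^2D$, and $\det(\lambda-\widehat M)=-t^2D^3$ at $\lambda=D$. For $D\neq0$ these three numbers fix the characteristic polynomial. Hence the eigenvalues are $(\lambda_1,\lambda_2,\lambda_3)=(m_1,-m_2,m_3)$ if and only if
\begin{equation}
(D-m_1)(D+m_2)(m_3-D)=t^2D^3,\qquad a^2=\frac{m_1m_2m_3}{D},\qquad b+c=m_1-m_2+m_3 .
\label{cubic}
\end{equation}
In all four sectors we take these signs and the largest root $D$, which tends to $m_3$ as $t\to0$. The first and third rows of the eigenvalue equation give the columns of the diagonalizing orthogonal matrix $O$:
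\begin{equation}
\begin{pmatrix}O_{1k}\\O_{2k}\\O_{3k}\end{pmatrix}
=\frac{1}{\sqrt{1+w_k^2+a^2/\lambda_k^2}}
\begin{pmatrix}a/\lambda_k\\ \cos\alpha-w_k\sin\alpha\\ \sin\alpha+w_k\cos\alpha\end{pmatrix},
\qquad w_k=\frac{tD}{\lambda_k-D}.
\label{O}
\end{equation}
For $m_2\ll m_3$ we have $D\simeq m_3/(1+t^2)$ and $w_3\simeq1/t$, so that
\begin{equation}
O_{13}\simeq t\,\frac{\sqrt{m_1m_2}}{m_3}.
\label{O13}
\end{equation}
This element vanishes in Ref.~\cite{KNMKF}. Our main observation is that one value of $t$ supplies the missing part of $V_{ub}$ through the down-quark masses and the missing part of $U_{e3}$ through the neutrino masses.

All model values below are direct evaluations of (\ref{cubic}) and (\ref{O}) at stated points. No scan or minimization is used.

Section~II derives the form (\ref{texture}). Sections~III and IV treat quark and lepton mixing, and Sec.~V collects the conclusions. Renormalization group effects are evaluated in the appendix.

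%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Z$_3$ symmetry, seesaw invariance and mass matrix form}

We adopt the Z$_3$ charges of Ref.~\cite{KNMKF}. The left-handed fields of the three generations, including the conjugates of the right-handed ones, acquire the factors $(1,\omega,\omega)$ with $\omega=e^{2\pi i/3}$. Two Higgs doublets acquire $\omega$ and $\omega^2$. The (1,1) entry of every mass matrix is then forbidden. One doublet generates the rest of the first row and column, and the other generates the 2--3 block. For the right-handed Majorana mass the same roles are played by a singlet and its conjugate. As in that reference, only one combination of the doublets is assumed to be light.

By a {\it texture} we mean a real linear space ${\cal T}$ of real symmetric $3\times3$ matrices that contains an invertible matrix. We impose two conditions.

\begin{itemize}
\item[(i)] {\it Z$_3$ structure.} Every $M\in{\cal T}$ has $M_{11}=0$. Its first row and column, and its 2--3 block, belong to ${\cal T}$ separately. This expresses the independence of the two sets of couplings.
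\item[(ii)] {\it Seesaw invariance.} If $M,R\in{\cal T}$ and $R$ is invertible, then $MR^{-1}M\in{\cal T}$. Thus the light neutrinos inherit the texture of the Dirac and heavy Majorana matrices.
\end{itemize}

Three independent masses require $\dim{\cal T}\ge3$. The minimal case can be solved completely.

\medskip\noindent
{\bf Theorem.} {\it A three-dimensional texture satisfies (i) and (ii) if and only if it is spanned by $xy^T+yx^T$, $yy^T$ and $zz^T$, with $y$ and $z$ of the form (\ref{xyz}) and not parallel.}

\medskip\noindent
{\it Proof.} Let $R\in{\cal T}$ be invertible. For every $M\in{\cal T}$,
\begin{equation}
0=(MR^{-1}M)_{11}=(Mx)^TR^{-1}(Mx).
\end{equation}
The nondegenerate quadratic form $R^{-1}$ therefore vanishes on the subspace $\{Mx:M\in{\cal T}\}$. Such a subspace lies in its own orthogonal complement with respect to the form, so in three dimensions it has dimension at most one. It contains $Rx\ne0$. Hence it is spanned by a unit vector $y$, and $y\perp x$ because $M_{11}=0$. In the basis $(x,y,n)$ every element of ${\cal T}$ is thus
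\begin{equation}
\begin{pmatrix}0&A&0\\A&B&C\\0&C&D\end{pmatrix},\qquad\text{with determinant }-A^2D .
\label{twozero}
\end{equation}

By (i), $X=xy^T+yx^T$ belongs to ${\cal T}$, and the 2--3 blocks in ${\cal T}$ form a plane in the space of $(B,C,D)$. The function $D$ is not identically zero on this plane, since $R$ is invertible. Neither is $BD-C^2$, since it is again a nondegenerate quadratic form in three variables. We can therefore choose a block $S\in{\cal T}$ for which both are nonzero.

The matrix $R'=X+S$ is invertible. From $R'x=y$ we get $x^TR'^{-1}y=1$ and $y^TR'^{-1}y=0$. Cramer's rule gives $x^TR'^{-1}x=-(BD-C^2)/D$. Consequently
\begin{equation}
XR'^{-1}X=X-\frac{BD-C^2}{D}\,yy^T ,
\end{equation}
and (ii) implies $yy^T\in{\cal T}$. Then ${\cal T}$ also contains
\begin{equation}
S-\frac{BD-C^2}{D}\,yy^T=D\,(ty+n)(ty+n)^T,\qquad t=\frac{C}{D},
\end{equation}
which is the third generator, with $z\propto ty+n$.

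Conversely, the span of the three generators clearly obeys (i). Let $G$ be the invertible matrix with columns $x,y,z$. Then
\begin{equation}
\widehat M=G\begin{pmatrix}0&a&0\\a&b&0\\0&0&c\end{pmatrix}G^T .
\end{equation}
The inner factors of $G$ cancel in $\widehat M_\nu=-\widehat M_D\widehat M_R^{-1}\widehat M_D$. The product has the same form, with
\begin{equation}
a_\nu=-\frac{a_D^2}{a_R},\qquad
b_\nu=\frac{a_D^2b_R}{a_R^2}-\frac{2a_Db_D}{a_R},\qquad
c_\nu=-\frac{c_D^2}{c_R}.
\label{seesaw}
\end{equation}
This proves (ii) and completes the proof.

\medskip
Linear spaces with the closure property (ii) are Jordan algebras, whose classification up to congruence is discussed in Ref.~\cite{Jordan}. Masses and mixings are not congruence invariants, which is why the angles $\alpha$ and $\beta$ matter here. The difference $\beta-\alpha$ controls $O_{13}$. The angle $\alpha$ is also physical, because a rotation of the 2--3 plane does not commute with $P_u$ or $P_e$.

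Equation~(\ref{seesaw}) yields any $(a_\nu,b_\nu,c_\nu)$ with $a_\nu c_\nu\neq0$, for suitable real Dirac and heavy Majorana parameters. The light neutrino masses are thus three independent parameters.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quark mixing matrix}

The left-handed rotations are $U_{Lf}=P_f^\dagger O_f$. The CKM matrix is $V=O_u^TP_uO_d$, that is,
\begin{equation}
V_{jk}=i\,O^u_{1j}O^d_{1k}+O^u_{2j}O^d_{2k}+e^{i\phi_q}O^u_{3j}O^d_{3k}.
\label{V}
\end{equation}
Given the quark masses, it depends on $\phi_q$ alone. The (1,3) element of $O_uV=P_uO_d$ is the exact relation
\begin{equation}
O^u_{11}V_{ub}+O^u_{12}V_{cb}+O^u_{13}V_{tb}=i\,O^d_{13}.
\label{sumq}
\end{equation}
At leading order it reads
\begin{equation}
V_{ub}\simeq\sqrt{\frac{m_u}{m_c}}\,V_{cb}+i\,t\,\frac{\sqrt{m_dm_s}}{m_b}.
\end{equation}
For $t=0$ the excluded relation $|V_{ub}/V_{cb}|=\sqrt{m_u/m_c}$ follows, whatever $\alpha$ and the phases are.

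We use the central Yukawa couplings at $\mu=m_Z$ from Ref.~\cite{AHS}, without adjusting them:
\begin{equation}
\begin{array}{lll}
y_u=7.04\times10^{-6},\quad&y_c=3.56\times10^{-3},\quad&y_t=0.967,\\
y_d=1.54\times10^{-5},&y_s=3.06\times10^{-4},&y_b=1.630\times10^{-2}.
\end{array}
\end{equation}
Equation~(\ref{cubic}) gives
\begin{equation}
\frac{D_u}{m_t}=0.37288,\quad \frac{a_u}{m_t}=2.6810\times10^{-4},\quad
\frac{D_d}{m_b}=0.38128,\quad \frac{a_d}{m_b}=6.8204\times10^{-3},
\end{equation}
and (\ref{O}) gives
\begin{equation}
O_u=\begin{pmatrix}0.99901&-0.04456&0.00021\\0.03859&0.86753&0.49589\\-0.02228&-0.49539&0.86839\end{pmatrix},\quad
O_d=\begin{pmatrix}0.97500&-0.22214&0.00532\\0.19230&0.85554&0.48070\\-0.11133&-0.46766&0.87687\end{pmatrix}.
\end{equation}
Therefore
\begin{align}
V_{us}&=-0.22192\,i+0.03302+0.01042\,e^{i\phi_q},\nonumber\\
V_{ub}&=0.005312\,i+0.018551-0.019538\,e^{i\phi_q},\nonumber\\
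V_{cs}&=0.00990\,i+0.74220+0.23167\,e^{i\phi_q},\nonumber\\
V_{cb}&=-0.00024\,i+0.41702-0.43439\,e^{i\phi_q}.
\end{align}
The observed $|V_{cb}|$ requires $|\phi_q|\simeq5.1^\circ$. The negative sign would give $|V_{ub}|\simeq0.007$, so we take
\begin{equation}
\phi_q=5.1^\circ .
\end{equation}
At this point
\begin{equation}
\begin{array}{ll}
V_{us}=0.04340-0.22100\,i,\qquad&V_{ub}=-0.000909+0.003576\,i,\\
V_{cs}=0.97296+0.03049\,i,&V_{cb}=-0.01565-0.03885\,i .
\end{array}
\end{equation}

In the standard parametrization,
$V_{12}V_{23}V_{13}^*V_{22}^*=s_{12}s_{23}s_{13}c_{13}^2(c_{12}c_{23}e^{i\delta}-s_{12}s_{23}s_{13})$.
The left side is rephasing invariant, so in any phase convention
\begin{equation}
\delta=\arg\left[V_{12}V_{23}V_{13}^*V_{22}^*+\frac{|V_{12}V_{23}V_{13}|^2}{1-|V_{13}|^2}\right].
\label{delta}
\end{equation}
The results are shown in Table~\ref{tq}. The squared pulls add up to $\chi_q^2=2.7$. We also obtain $|V_{ub}/V_{cb}|=0.088$, $|V_{td}/V_{ts}|=0.205$ and the Jarlskog invariant $J_q=3.02\times10^{-5}$. The successful relation $|V_{us}|\simeq\sqrt{m_d/m_s}$ \cite{GST} is retained.

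\begin{table}[ht]
\caption{CKM parameters for $\phi_q=5.1^\circ$. The data are the UTfit values adopted in Ref.~\cite{AHS}.}
\label{tq}
\begin{ruledtabular}
\begin{tabular}{cccc}
&Model&Data&Pull\\ \hline
$\sin\theta_{12}$&0.2252&$0.2251\pm0.0008$&$+0.1$\\
$\sin\theta_{23}$&0.04188&$0.04193\pm0.00041$&$-0.1$\\
$\sin\theta_{13}$&0.00369&$0.00370\pm0.00008$&$-0.1$\\
$\delta_q$&$63.1^\circ$&$65.3^\circ\pm1.3^\circ$&$-1.6$
\end{tabular}
\end{ruledtabular}
\end{table}

The phase $\delta_q$ is the sharpest test in this sector. The 2026 Particle Data Group values of $\bar\rho$ and $\bar\eta$, as quoted in Ref.~\cite{SK}, correspond to $66.1^\circ\pm1.3^\circ$ if their correlation is ignored. Our value is $2.3\sigma$ below that determination.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lepton mixing matrix}

The lepton mixing matrix is $U=O_e^TP_eO_\nu$, apart from a factor $i$ in the second column that makes the second neutrino mass positive. Its elements have the form (\ref{V}), and the first row of $O_eU=P_eO_\nu$ gives
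\begin{equation}
O^e_{11}U_{ek}+O^e_{12}U_{\mu k}+O^e_{13}U_{\tau k}=i\,O^\nu_{1k}.
\label{suml}
\end{equation}
For $t=0$ the case $k=3$ implies $|U_{e3}|^2\le m_e/(m_e+m_\mu)=0.0047$. In the present model the right side is instead the dominant contribution to $U_{e3}$.

With $y_e=2.77713\times10^{-6}$, $y_\mu=5.85042\times10^{-4}$ and $y_\tau=9.9378\times10^{-3}$ \cite{AHS}, we find $D_e/m_\tau=0.40277$, $a_e/m_\tau=6.3911\times10^{-3}$ and
\begin{equation}
O_e=\begin{pmatrix}0.99743&-0.07151&0.00480\\0.06206&0.89520&0.44132\\-0.03586&-0.43989&0.89734\end{pmatrix}.
\end{equation}

We first show that the ordering is normal, for any phases and any signs of the neutrino eigenvalues. We have $O^e_{11}=\cos4.11^\circ$, and the $3\sigma$ ranges of Ref.~\cite{global} give $|U_{e1}|>\cos35.5^\circ$. The Cauchy--Schwarz inequality, applied to the last two terms on the left of (\ref{suml}), yields
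\begin{equation}
|O^\nu_{11}|\ge O^e_{11}|U_{e1}|-\sqrt{1-(O^e_{11})^2}\sqrt{1-|U_{e1}|^2}>\cos39.7^\circ .
\end{equation}
The (1,1) zero means $\sum_k\lambda_k(O^\nu_{1k})^2=0$. If $m_3<m_2$, it follows that $m_1(O^\nu_{11})^2\le m_2[1-(O^\nu_{11})^2]$. Thus $m_1/m_2<\tan^239.7^\circ<0.70$. Inverted ordering needs $m_1/m_2>0.98$ and is therefore impossible.

We fix two of the four lepton parameters by $\Delta m^2_{21}=7.42\times10^{-5}$~eV$^2$ and $\Delta m^2_{31}=2.506\times10^{-3}$~eV$^2$ \cite{global}. Only $m_1$ and $\phi_\ell$ remain to account for three angles and the Dirac phase. Let us take
\begin{equation}
(m_1,m_2,m_3)=(2.900,\ 9.089,\ 50.144)\ {\rm meV}.
\end{equation}
Then $D_\nu=21.102$~meV, $a_\nu=7.9141$~meV and
\begin{equation}
O_\nu=\begin{pmatrix}0.83311&-0.54127&0.11385\\0.45855&0.79099&0.40505\\-0.30930&-0.28525&0.90718\end{pmatrix},
\end{equation}
so that
\begin{align}
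U_{e1}&=0.83096\,i+0.02846+0.01109\,e^{i\phi_\ell},\nonumber\\
U_{e2}&=-0.53987\,i+0.04909+0.01023\,e^{i\phi_\ell},\nonumber\\
U_{e3}&=0.11356\,i+0.02514-0.03253\,e^{i\phi_\ell},\nonumber\\
U_{\mu2}&=0.03871\,i+0.70810+0.12548\,e^{i\phi_\ell},\nonumber\\
U_{\mu3}&=-0.00814\,i+0.36260-0.39906\,e^{i\phi_\ell}.
\end{align}
The atmospheric angle essentially determines $\cos\phi_\ell$. The reactor angle determines the sign of $\phi_\ell$, since $\phi_\ell=+127^\circ$ gives only $|U_{e3}|^2=0.0097$. For
\begin{equation}
\phi_\ell=-127^\circ
\end{equation}
we have $U_{e1}=0.02178+0.82211\,i$ and
\begin{equation}
\begin{array}{ll}
U_{e2}=0.04293-0.54804\,i,\qquad&U_{e3}=0.04471+0.13954\,i,\\
U_{\mu2}=0.63258-0.06150\,i,&U_{\mu3}=0.60276+0.31056\,i .
\end{array}
\end{equation}
The resulting angles, and the phase obtained from (\ref{delta}), are given in Table~\ref{tl}. All lie within the $2\sigma$ ranges of the December 2026 global fit \cite{global}.

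\begin{table}[ht]
\caption{Lepton mixing for $m_1=2.9$~meV and $\phi_\ell=-127^\circ$, compared with Ref.~\cite{global} (normal ordering). The likelihoods of $\theta_{23}$ and $\delta_\ell$ are far from Gaussian.}
\label{tl}
\begin{ruledtabular}
\begin{tabular}{cccc}
&Model&Best fit&$2\sigma$ range\\ \hline
$\sin^2\theta_{12}$&0.3088&0.3033&0.2922--0.3149\\
$\sin^2\theta_{13}$&0.02147&0.02212&0.02101--0.02320\\
$\sin^2\theta_{23}$&0.470&0.546&0.454--0.576\\
$\delta_\ell$&$239^\circ$&$194^\circ$&$155^\circ$--$278^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

At the same point, $J_\ell=-0.028$ and $\sum_km_k=62$~meV. The effective mass for neutrinoless double beta decay is
\begin{equation}
m_{\beta\beta}=|m_1U_{e1}^2-m_2U_{e2}^2+m_3U_{e3}^2|=|-0.122+1.157\,i|\ {\rm meV}=1.16\ {\rm meV}.
\end{equation}
The opposite signs of $J_q$ and $J_\ell$ follow from using the same factor $i$ in $P_u$ and $P_e$. Replacing it by $-i$ in $P_e$ alone would give the conjugate solution $\delta_\ell=121^\circ$, which is outside the $3\sigma$ range of Ref.~\cite{global}.

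For comparison with the SO(10) model, we evaluate the same point against the lepton inputs of Ref.~\cite{CJZ}. These are
\begin{gather}
\sin^2\theta_{12}=0.3036\pm0.0064,\quad \sin^2\theta_{13}=0.02249\pm0.00057,\quad \sin^2\theta_{23}=0.470^{+0.017}_{-0.014},\nonumber\\
\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\,{\rm eV}^2,\quad \Delta m^2_{31}=2.509^{+0.027}_{-0.025}\times10^{-3}\,{\rm eV}^2 .
\end{gather}
The squared pulls are $0.67$, $3.20$, $0.00$, $0.17$ and $0.01$. Together with Table~\ref{tq} this gives
\begin{equation}
\chi^2=6.8\qquad\text{for nine observables and five parameters}.
\end{equation}
With seven parameters, Ref.~\cite{CJZ} accepts points with $\chi^2<10$ and finds some with $\chi^2<4$. Its quark inputs differ from ours and refer to the unification scale, so the $\chi^2$ values are only roughly comparable.

\begin{table}[ht]
\caption{Dependence on $m_1$ and $\phi_\ell$ at fixed mass splittings.}
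\label{tv}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$m_1$ (meV)&$\phi_\ell$&$\sin^2\theta_{12}$&$\sin^2\theta_{13}$&$\sin^2\theta_{23}$&$\delta_\ell$&$m_{\beta\beta}$ (meV)\\ \hline
2.7&$-127^\circ$&0.293&0.0201&0.467&$240^\circ$&1.12\\
2.9&$-127^\circ$&0.309&0.0215&0.470&$239^\circ$&1.16\\
3.1&$-127^\circ$&0.324&0.0229&0.473&$239^\circ$&1.21\\
2.9&$-120^\circ$&0.310&0.0218&0.439&$242^\circ$&1.15\\
2.9&$-135^\circ$&0.308&0.0210&0.501&$236^\circ$&1.18\\
2.9&$-145^\circ$&0.306&0.0202&0.535&$231^\circ$&1.18
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tv} shows the neighbourhood of the solution. Eliminating $m_1$ and $\phi_\ell$ to linear order gives two testable relations,
\begin{align}
\sin^2\theta_{13}&\simeq0.0215+0.090\,(\sin^2\theta_{12}-0.309)-0.013\,(\sin^2\theta_{23}-0.47),\label{rule1}\\
\delta_\ell&\simeq239^\circ-105^\circ\,(\sin^2\theta_{23}-0.47)-50^\circ\,(\sin^2\theta_{12}-0.309).\label{rule2}
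\end{align}
If the three angles are kept within their $2\sigma$ ranges, interpolation in the table gives approximately
\begin{equation}
m_1=2.8\text{--}3.0\ {\rm meV},\quad \delta_\ell=230^\circ\text{--}241^\circ,\quad
m_{\beta\beta}=1.1\text{--}1.2\ {\rm meV},\quad \sin^2\theta_{23}<0.54 .
\label{pred}
\end{equation}
The SO(10) model allows $m_1=0.16$--$3.7$~meV and, on its main branch, $\delta_\ell=120^\circ$--$235^\circ$ \cite{CJZ}.

Finally, we check that the link between $|V_{ub}|$ and $\theta_{13}$ is not peculiar to $\alpha=\pi/8$. Keep $t$ fixed and set $\alpha=0$, which makes $\widehat M_f$ a two-zero matrix. With $\phi_q=4.47^\circ$, $\phi_\ell=-87.5^\circ$ and $m_1=2.55$~meV, the same formulae give
\begin{gather}
|V_{us}|=0.2241,\quad|V_{cb}|=0.0419,\quad|V_{ub}|=0.00370,\quad\delta_q=61.2^\circ,\nonumber\\
\sin^2\theta_{12}=0.308,\quad\sin^2\theta_{23}=0.471,\quad\sin^2\theta_{13}=0.0216,\quad\delta_\ell=291^\circ .
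\end{gather}
Both 1--3 mixings are practically unchanged, and the main effect of $\alpha$ is on the two Dirac phases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

We have proved that a three-parameter texture with the Z$_3$ structure is seesaw invariant exactly when it has the form (\ref{texture}). The model of Ref.~\cite{KNMKF} has orthogonal directions $y$ and $z$, which forces $O_{13}=0$ in every sector. For non-orthogonal directions $O_{13}\simeq t\sqrt{m_1m_2}/m_3$, and the value $t\simeq1.3$ needed for $|V_{ub}|$ also gives the observed reactor angle.

With the choice (\ref{model}), one phase describes the CKM matrix, and one phase and three masses describe neutrino oscillations. This is two parameters fewer than in Refs.~\cite{KNMKF,CJZ}. Including the charged-fermion masses there are fourteen. That number has also been reached with modular symmetry \cite{modular}, but with matrices whose form differs between sectors. The model can be tested through (\ref{rule1})--(\ref{pred}) and through $\delta_q\simeq63^\circ$. In particular, a firm confirmation of the present best-fit values of $\theta_{23}$ or $\delta_\ell$ in Table~\ref{tl} would exclude the solution given here.

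Two limitations should be stated. First, the theorem fixes the form of the texture but not the angles, the factor $i$ or the eigenvalue signs. We selected these with knowledge of the data and have not derived them from a symmetry. If $\alpha$ and $\beta$ are counted as fitted parameters, the total is again seven, though without any grand-unified relation among the Yukawa matrices. Second, the fit is made at $m_Z$. If the texture is imposed near $10^{16}$~GeV, the mixing angles are hardly affected, but $\delta_q$ falls by about one degree, as shown in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Suppose that the texture holds at a high scale $M_X$, with the Standard Model valid below it. At one loop,
\begin{equation}
16\pi^2\frac{dY_{u,d}}{d\ln\mu}=\left[C_{u,d}\pm\frac32\left(Y_uY_u^\dagger-Y_dY_d^\dagger\right)\right]Y_{u,d},
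\end{equation}
where $C_{u,d}$ are proportional to the unit matrix. We keep only $y_t$ in the flavour-dependent terms and work in the basis where $Y_u$ is diagonal. The solution is
\begin{equation}
Y_u(M_X)\propto{\rm diag}(1,1,\xi)\,Y_u(m_Z),\qquad
Y_d(M_X)\propto{\rm diag}(1,1,\xi^{-1})\,Y_d(m_Z),
\end{equation}
with
\begin{equation}
\ln\xi=\frac{3}{32\pi^2}\int_{\ln m_Z}^{\ln M_X}y_t^2\,d\ln\mu .
\end{equation}
This gives the known scaling laws \cite{OP}, valid up to relative corrections of order $|V_{cb}|^2$. The quantities $m_d/m_b$, $m_s/m_b$, $|V_{ub}|$ and $|V_{cb}|$ are multiplied by $\xi$. The ratios $m_u/m_t$ and $m_c/m_t$ are divided by $\xi$. Neither $|V_{us}|$ nor $\delta_q$ changes.

We take $\xi=1.15$, appropriate to $M_X\sim10^{16}$~GeV, and repeat the calculation of Sec.~III with the rescaled masses. Then $D_u/m_t=0.37258$ and $D_d/m_b=0.38280$. For $\phi_q=5.8^\circ$,
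\begin{equation}
\begin{array}{ll}
V_{us}=0.04336-0.22133\,i,\qquad&V_{ub}=-0.001026+0.004105\,i,\\
V_{cs}=0.97252+0.03321\,i,&V_{cb}=-0.01889-0.04429\,i .
\end{array}
\end{equation}
Scaling back to $m_Z$ gives
\begin{equation}
|V_{us}|=0.2255,\qquad|V_{cb}|=0.0419,\qquad|V_{ub}|=0.00368,\qquad\delta_q=62.0^\circ .
\end{equation}
The three moduli remain within $0.6\sigma$ of the data in Table~\ref{tq}. The pull of $\delta_q$ changes from $-1.6$ to $-2.5$, and $\chi^2_q$ rises from $2.7$ to $6.5$.

For the leptons the corresponding parameter is $y_\tau^2\ln(M_X/m_Z)/16\pi^2\simeq2\times10^{-5}$. The neutrino spectrum has no near degeneracy that could enhance it, so the results of Sec.~IV are unchanged at the quoted accuracy. Above the right-handed neutrino thresholds this statement assumes small Dirac neutrino Yukawa couplings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
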